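\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Pluricanonical systems and transcendence bases]{Optimal bounds for pluricanonical systems from a transcendence basis of the canonical ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Math classification:} 14E05, 14J40, 14E30}

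\begin{abstract}
Consider a $d$-fold of general type, or a log canonical pair of general type with standard coefficients. Take $d+1$ algebraically independent pluricanonical forms, and let $s-1$ be the sum of their degrees. We prove that the $2s$-canonical map is generically finite, that the volume is at least $(2s)^{-d}$, that $P_m\neq0$ for $m\geq 2ds+2$, and that the $m$-canonical map is birational for $m\geq 2(d+1)s+2$. For pairs all four bounds are optimal in every dimension: they are attained by Koll\'ar's example of conjecturally minimal volume. We also classify the pairs attaining the volume bound.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of general type and dimension $d$. Write $r(X)$ for the least integer such that $|mK_X|$ is birational for all $m\geq r(X)$. Hacon--McKernan, Takayama and Tsuji showed that $r(X)$ is bounded in terms of $d$ (see \cite{HM,Tak}). It is a basic problem to understand what governs this number, and how small the volume of $X$ can be.

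Bombieri's optimal bound for surfaces is $r(X)\leq5$ (see \cite{Bom}). For threefolds, work of J.~A.~Chen and M.~Chen led to $r(X)\leq 57$ (see \cite{CC,Chen}), and Bie--Du--Yu proved the optimal inequality $\vol(X)\geq1/420$ (see \cite{BDY}). When the volume is large, Todorov and Di Biagio obtained explicit bounds for threefolds and fourfolds (see \cite{Tod,DB}). In high dimension, Esser--Totaro--Wang found examples with $r(X)\geq 2^{2^{(d-2)/2}}$ (see \cite{ETW}).

A candidate for the extremal case in every dimension appears once we allow pairs $(X,\Delta)$ with standard coefficients. Let $u_d$ be the product of the first $d+2$ terms of Sylvester's sequence $2,3,7,43,\ldots$. Koll\'ar's pair
\[
\Bigl(\PP^d,\ \tfrac12H_0+\tfrac23H_1+\tfrac67H_2+\tfrac{42}{43}H_3+\cdots\Bigr),
\]
with $d+2$ general hyperplanes, has volume $u_d^{-d}$, and this is conjectured to be the minimum (see the introductions of \cite{HMX,ETW}).

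In such examples the first pluricanonical forms occur in different degrees, well before any linear system moves. Forms of degrees $w$ and $w'$ give a pencil only in degree $\operatorname{lcm}(w,w')$. So from independent forms of degrees at most $w$, the usual method gives a birationality bound that is quadratic in $w$. In this work we prove a linear bound and find its exact constants. We make no assumption on the volume or on the Cartier index.

\begin{theorem}[see Theorem \ref{finite}, Corollary \ref{volume} and Theorem \ref{birational}]\label{main}
Let $(X,\Delta)$ be a projective log canonical pair of dimension $d\geq 1$ with standard coefficients, for example a smooth variety with $\Delta=0$. Let $x_0,\ldots,x_d$ be algebraically independent homogeneous elements of its canonical ring, of degrees $w_0,\ldots,w_d$, and set
\[
s:=1+w_0+\cdots+w_d .
\]
Then:
\begin{enumerate}
\item the $2s$-canonical map is generically finite;
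\item $\vol(K_X+\Delta)\geq(2s)^{-d}$;
\item $P_m\geq\binom{d+j}{d}$ for all $j\geq0$ and all $m\geq2(d+j)s+2$;
\item the $m$-canonical map is birational for all $m\geq2(d+1)s+2$.
\end{enumerate}
\end{theorem}

Such elements $x_i$ exist exactly when the pair is of general type. None of the four statements can be improved.

\begin{theorem}[see Proposition \ref{example} and Theorem \ref{equality}]
For Koll\'ar's pair one can take $s=u_d/2$. Then equality holds in {\rm(2)}, and each of the degrees in {\rm(1)}, {\rm(3)} and {\rm(4)} is the smallest possible.

If $K_X+\Delta$ is ample, then equality holds in {\rm(2)} for some choice of the $x_i$ if, and only if,
\[
(X,\Delta)\cong\Bigl(\PP^d,\sum_{i=0}^{d+1}\bigl(1-\tfrac1{a_i}\bigr)H_i\Bigr),\qquad
\sum_{i=0}^{d+1}\frac1{a_i}+\prod_{i=0}^{d+1}\frac1{a_i}=1,
\]
where the hyperplanes $H_i$ are in general position and one of the integers $a_i$ is $2$.
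\end{theorem}

Let $s(X)$ be the smallest possible value of $s$. For every variety of general type, this number determines $r(X)$ up to a factor polynomial in $d$, although both can be doubly exponential in $d$.

\begin{theorem}[see Corollary \ref{comparison}]
For every smooth projective $d$-fold $X$ of general type,
\[
\frac{s(X)-1}{d+1}\leq r(X)\leq2(d+1)\,s(X)+2 .
\]
\end{theorem}

The same proof applies to polarized Calabi--Yau varieties and to a class of Fano pairs (see Definition \ref{basis}).

We do not determine the best uniform bound for $r(X)$, and we do not claim that our constants are optimal when $\Delta=0$. Nor do we prove Koll\'ar's conjecture in full. We prove it for every pair with $s\leq u_d/2$ (see Corollary \ref{kollar}), so that what remains is a question about the existence of forms.

The idea of the proof is the following. The Jacobian $J$ of $x_0,\ldots,x_d$ is a pluricanonical form of degree $s$, and the functions $\partial\log J/\partial\log x_i$ are ratios of forms of degree $2s$. If they had transcendence degree less than $d$, then taking residues would give a linear relation among them with integer coefficients, different from Euler's relation. Such a relation contradicts log canonicity.

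Several ingredients have a history. The Jacobian is a classical tool for producing invariants and modular forms (see e.g.\ \cite{AI}), and related brackets on canonical rings of threefolds are used in \cite{BDY}. The map that we study is a logarithmic Gauss map in the sense of Kapranov \cite{Kap}. The use of residues to obtain integer relations is in the spirit of Ax \cite{Ax}. The passage from a generically finite system to a birational one by a vanishing theorem goes back to Koll\'ar \cite{Kol}. The new step is statement (1).

\section{Preliminaries}

\subsection{Notation}
The ground field is $\C$. Throughout, $X$ is a normal projective variety of dimension $d\geq1$ and $F:=\C(X)$. For a $\Q$-divisor $D$ we set
\[
H^0(X,D):=\{f\in F^*\mid \dv f+D\geq0\}\cup\{0\}=H^0(X,\lfloor D\rfloor).
\]
We write $\dlog f$ for $\mathrm{d}f/f$. If $G$ is a prime divisor over $X$ and $D$ is $\Q$-Cartier, then $\ord_GD$ is the coefficient of $G$ in the pull-back of $D$.

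\subsection{Pairs and their section rings}
A pair $(X,\Delta)$ has \emph{standard coefficients} if every prime divisor $P$ has coefficient $1-1/a_P$ in $\Delta$, with $a_P\in\{1,2,\ldots,\infty\}$. Let $\eta$ be a nonzero rational $d$-form. The \emph{log discrepancy} of a prime divisor $G$ over $X$ is
\begin{equation}\label{discrepancy}
A(G):=1+\ord_G\eta-\ord_G(\dv\eta+\Delta).
\end{equation}
Here $\ord_G\eta$ is the order of the form $\eta$ on a smooth model containing $G$, and $\dv\eta+\Delta$ is a $\Q$-Cartier divisor on $X$. The pair is \emph{lc} if $A(G)\geq0$ for all $G$, and \emph{klt} if $A(G)>0$ for all $G$.

It costs nothing to allow polarizations other than $K_X+\Delta$.

\begin{definition}\label{polarized}
A \emph{polarized pair of amplitude} $q\in\Z$ consists of an lc pair $(X,\Delta)$ with standard coefficients and a $\Q$-Cartier $\Q$-divisor $L$ such that:
\begin{enumerate}
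\item $a_P\ord_PL\in\Z$ for every prime divisor $P\subset X$ with $a_P<\infty$;
\item $\dv\eta+\Delta=qL$ for some rational $d$-form $\eta$, which we fix.
\end{enumerate}
Let $t$ be an indeterminate. We set
\[
R_m:=H^0(X,mL)\,t^m,\qquad R:=\bigoplus_{m}R_m\subset F(t),\qquad P_m:=\dim R_m .
\]
The \emph{divisor} of a nonzero element $ft^m\in R_m$ is the effective $\Q$-divisor $\dv f+mL$.
\end{definition}

The \emph{canonical case} is $q=1$ and $L=K_X+\Delta$, with $K_X=\dv\eta$. There $R$ is the canonical ring, and $ft^m$ corresponds to the form $f\eta^{m}$.

\begin{definition}\label{basis}
An \emph{admissible basis} is a sequence of algebraically independent elements $x_i=f_it^{w_i}\in R_{w_i}$, $0\leq i\leq d$, with $w_i>0$ and divisors $E_i$, such that one of the following holds:
\begin{enumerate}
\item $q>0$;
\item $q=0$ and $(X,\Delta)$ is klt;
\item $q<0$ and $(X,\Delta-\frac{q}{w_i}E_i)$ is lc for every $i$.
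\end{enumerate}
We set $w:=(w_0,\ldots,w_d)$ and $s:=q+\sum_iw_i$.
\end{definition}

Thus in the canonical case the only condition is algebraic independence. Case (2) includes ample Weil divisors on varieties with canonical singularities and $K_X\sim0$. If an admissible basis exists then $L$ is big, because powers of the $x_i$ of a common degree define a generically finite map. In particular $R_m=0$ for $m<0$.

\subsection{Some techniques}
Given nonzero elements $z_i=h_it^{m_i}\in R_{m_i}$, $0\leq i\leq d$, with the $m_i$ not all zero, we define their \emph{Jacobian} by
\[
\mathrm{d}z_0\wedge\cdots\wedge \mathrm{d}z_d=\Jac(z_0,\ldots,z_d)\cdot t^{-q}\dlog t\wedge\eta .
\]
It is nonzero if and only if the $z_i$ are algebraically independent. Choose a basis of the lattice $\{n\in\Z^{d+1}\mid\sum n_im_i=0\}$, and let $y_1,\ldots,y_d\in F$ be the corresponding Laurent monomials in the $z_i$. Since $F$ has no nonzero $(d+1)$-forms, there is $c\in\Q^*$ such that
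\begin{equation}\label{omega}
\dlog z_0\wedge\cdots\wedge\dlog z_d=\dlog t\wedge\omega,\qquad
\omega=c\,\dlog y_1\wedge\cdots\wedge\dlog y_d .
\end{equation}
Therefore
\begin{equation}\label{jac}
\Jac(z_0,\ldots,z_d)=z_0\cdots z_d\cdot\frac{\omega}{\eta}\,t^q .
\end{equation}

\begin{lemma}\label{jacobian}
$\Jac(z_0,\ldots,z_d)\in R_{q+m_0+\cdots+m_d}$.
\end{lemma}

\begin{proof}
We may assume $\omega\neq0$. Let $P\subset X$ be a prime divisor and set $e_i:=\ord_Ph_i+m_i\ord_PL\geq0$. By \eqref{jac} and Definition \ref{polarized}(2), we have to show that
\[
e_0+\cdots+e_d+\ord_P\omega+1-\frac1{a_P}\geq0 .
\]
A wedge product of logarithmic differentials has at most a simple pole, so $\ord_P\omega\geq-1$. This settles the case $a_P=\infty$. If $a_P<\infty$ and some $e_i$ is positive, then $e_i\geq1/a_P$, which is again enough. If all the $e_i$ vanish, then the $y_j$ are units at $P$, and so $\ord_P\omega\geq0$.
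\end{proof}

The next lemma is a standard application of Nadel's vanishing theorem.

\begin{lemma}\label{nadel}
Let $Y$ be a smooth projective $d$-fold and $g:Y\to\PP^d$ a generically finite morphism. Let $M$ be the pull-back of a hyperplane, $N$ a big integral divisor and $j\geq0$. For general $y\in\PP^d$, the sections of $K_Y+N+(d+j)M$ separate $j$-jets at all the points of $g^{-1}(y)$ simultaneously.
\end{lemma}

\begin{proof}
Write $N\sim_{\Q}B+E$ with $B$ ample and $E$ effective. Choose $y$ such that $g$ is finite and \'etale over a neighbourhood of $y$, and $g^{-1}(y)$ misses the support of $E$. Set $D:=\frac{d+j}{n}(H_1+\cdots+H_n)$, where $n>d+j$ and the $H_i$ are general hyperplanes through $y$. Near each $p\in g^{-1}(y)$, the multiplier ideal $\mathcal J:=\mathcal J(E+g^*D)$ equals $\mathfrak m_p^{j+1}$, as one sees by blowing up $p$. Moreover $N+(d+j)M-(E+g^*D)\sim_\Q B$ is ample. Hence
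\[
H^1\bigl(Y,\mathcal O_Y(K_Y+N+(d+j)M)\otimes\mathcal J\bigr)=0
\]
by \cite[Theorem 9.4.8]{Laz}, and the claim follows.
\end{proof}

\section{Generic finiteness and volume}

In this section and the next we fix a polarized pair and an admissible basis $x_0,\ldots,x_d$. By Lemma \ref{jacobian},
\[
0\neq J:=\Jac(x_0,\ldots,x_d)\in R_s,\qquad
J_i:=\Jac(x_0,\ldots,x_{i-1},J,x_{i+1},\ldots,x_d)\in R_{2s-w_i}.
\]
The $x_i$ form a transcendence basis of $F(t)$, and $J_i=J\,\partial J/\partial x_i$. Hence
\begin{equation}\label{gauss}
\dlog J=\sum_{i=0}^dc_i\dlog x_i,\qquad c_i:=\frac{x_iJ_i}{J^2}\in F .
\end{equation}
Write $J=ft^s$. Separating the terms in $\dlog t$ from the others, we get
\begin{equation}\label{euler}
\sum_iw_ic_i=s,\qquad\qquad \dlog f=\sum_ic_i\dlog f_i .
\end{equation}
The first identity is Euler's relation. We show that, up to scaling, it is the only one of its kind.

\begin{proposition}\label{norelation}
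Let $\ell\in\Z^{d+1}$ and $k\in\Z$ satisfy $\sum_i\ell_ic_i=k$. Then $\ell$ is proportional to $w$.
\end{proposition}

\begin{proof}
Suppose it is not. Let $\xi$ be the derivation of $F(t)$ over $\C$ with $\xi x_i=\ell_ix_i$ for all $i$. By \eqref{gauss}, $\xi J=kJ$.

The linear form $\ell$ is nonzero on the lattice $\{n\in\Z^{d+1}\mid n\cdot w=0\}$. So we can choose the monomials $y_1,\ldots,y_d$ of \eqref{omega}, for $z_i=x_i$, in such a way that
\[
\xi y_1=ey_1\ \text{ with } e\in\Z_{>0},\qquad \xi y_2=\cdots=\xi y_d=0 .
\]
They form a transcendence basis of $F$. Every element of $F$ killed by $\xi$ is algebraic over $\C(y_2,\ldots,y_d)$. Otherwise $\xi$ would kill a transcendence basis of $F$, and hence $y_1$.

Consider the functions
\[
g_i:=x_i^{\,q}\Bigl(\frac{x_0\cdots x_d}{J}\Bigr)^{w_i}=f_i^{\,q}\Bigl(\frac\eta\omega\Bigr)^{w_i}\in F^*,
\]
where the second expression comes from \eqref{jac}. They satisfy
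\[
\xi g_i=\lambda_ig_i,\qquad \lambda_i:=q\ell_i+w_i(\ell_0+\cdots+\ell_d-k).
\]
Thus $g_i^{\,e}y_1^{-\lambda_i}$ is killed by $\xi$, and so it is algebraic over $\C(y_2,\ldots,y_d)$.

Take the two valuations of $\C(y_1,\ldots,y_d)$ that are trivial on $\C(y_2,\ldots,y_d)$ and give $y_1$ the values $+1$ and $-1$. Extend each of them to the finite extension $F$. The residue fields have transcendence degree $d-1$, so the extensions are given by prime divisors $G_+$ and $G_-$ over $X$ (see \cite[Lemma 2.45]{KM}). Let $G$ be either of them. Since $\ord_G$ vanishes on the nonzero elements algebraic over $\C(y_2,\ldots,y_d)$, we have
\[
e\ord_Gg_i=\lambda_i\ord_Gy_1 .
\]

We now compute $\ord_Gg_i$ in a second way. The functions $y_2,\ldots,y_d$ are algebraically independent on $G$ and $\ord_Gy_1\neq0$. So $\omega$ has nonzero residue along $G$, that is, $\ord_G\omega=-1$. By \eqref{discrepancy}, $\ord_G(\eta/\omega)=A(G)+q\ord_GL$. Therefore
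\begin{equation}\label{sign}
\frac{\lambda_i}{e}\ord_Gy_1=\ord_Gg_i=w_iA(G)+q\ord_GE_i .
\end{equation}

Recall that $\ord_{G_+}y_1>0>\ord_{G_-}y_1$. If $q=0$, the right-hand side of \eqref{sign} is positive for both $G_+$ and $G_-$, which is absurd. If $q\neq0$, it is non-negative for both, by Definition \ref{basis}. Then $\lambda_i=0$ for every $i$. Since $q\neq0$, this says that $\ell$ is proportional to $w$, a contradiction.
\end{proof}

\begin{theorem}\label{finite}
We have $s>0$, and the elements $x_iJ_i\in R_{2s}$ define a dominant rational map
\[
\gamma:=[x_0J_0:\cdots:x_dJ_d]:X\dashrightarrow\PP^d .
\]
In particular the map defined by $H^0(X,2sL)$ is generically finite.
\end{theorem}

\begin{proof}
We claim that $\C(c_0,\ldots,c_d)$ has transcendence degree $d$. If not, it lies in a subfield $F_0\subset F$ of transcendence degree $d-1$, and $F/F_0$ is a function field in one variable. Let $p$ be any place of $F/F_0$. View the second identity of \eqref{euler} in $\Omega_{F/F_0}$ and take residues at $p$. The $c_i$ belong to $F_0$, so we obtain
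\[
\ord_pf=\sum_ic_i\ord_pf_i .
\]
By Proposition \ref{norelation}, the vector $(\ord_pf_i)_i$ is proportional to $w$. This holds for every $p$. Hence the $d$ functions
\[
x_i^{w_0}/x_0^{w_i}=f_i^{w_0}/f_0^{w_i},\qquad 1\leq i\leq d,
\]
have no zeros or poles at the places of $F/F_0$, and so they are algebraic over $F_0$. This is impossible, because they are algebraically independent over $\C$. The claim is proved.

Since $0\neq J\in R_s$, we have $s\geq0$. If $s=0$ then $J$ is constant and all the $c_i$ vanish, contrary to the claim. So $s>0$. By Euler's relation the ratios of the $c_i$ then generate $\C(c_0,\ldots,c_d)$, and hence $\gamma=[c_0:\cdots:c_d]$ is dominant.
\end{proof}

Let $\delta\geq1$ be the degree of $\gamma$. Fix a resolution $\pi:Y\to X$ such that $g:=\gamma\circ\pi$ is a morphism, and let $M$ be the pull-back of a hyperplane. The divisor of $x_iJ_i$ pulls back to $M_i+Z$, where $M_i$ is the pull-back of the $i$-th coordinate hyperplane and $Z$ is an effective $\Q$-divisor independent of $i$. Thus
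\begin{equation}\label{moving}
2s\,\pi^*L\sim_\Q M+Z,\qquad M^d=\delta .
\end{equation}

\begin{corollary}\label{volume}
We have $\vol(L)\geq\delta\,(2s)^{-d}$. Moreover every irreducible curve $C$ through a general point of $X$ satisfies $L\cdot C\geq\operatorname{gon}(C)/(2s)$, where $\operatorname{gon}(C)$ is the gonality of its normalization.
\end{corollary}

\begin{proof}
The first inequality follows from \eqref{moving}. For the second, the strict transform $C'$ of $C$ is not contained in the support of $Z$ and is not contracted by $g$. So $2s\,L\cdot C\geq M\cdot C'\geq\operatorname{gon}(C)$.
\end{proof}

\section{Plurigenera and birationality of pluricanonical maps}

\begin{theorem}\label{birational}
Let $j\geq0$. If $m>q+2s(d+j)$ then $P_m\geq\delta\binom{d+j}{d}$. If $m>q+2s(d+1)$ then $H^0(X,mL)$ defines a birational map.
\end{theorem}

\begin{proof}
Let $K_Y$ be the divisor of $\eta$ on $Y$. By Definition \ref{polarized}(1), $\lceil(m-q)L\rceil\leq(m-q)L+\Delta$. Hence $\dv\eta+\lceil(m-q)L\rceil\leq mL$ on $X$, and so
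\[
H^0\bigl(Y,K_Y+\lceil(m-q)\pi^*L\rceil\bigr)\subseteq H^0(X,mL).
\]
Set $N:=\lceil(m-q)\pi^*L\rceil-(d+j)M$. By \eqref{moving}, $N$ is $\Q$-linearly equivalent to the sum of $(m-q-2s(d+j))\pi^*L$ and an effective divisor, so it is big. Lemma \ref{nadel} gives the bound on $P_m$.

Now take $j=1$. Then $H^0(X,mL)$ contains the products of elements of $U:=H^0(Y,K_Y+N+dM)$ with elements of $H^0(Y,M)$. By Lemma \ref{nadel}, $U$ is nonzero and separates the $\delta$ points of a general fibre of $g$. So the ratios of elements of $H^0(X,mL)$ generate a field that contains $\C(\PP^d)$ and has degree at least $\delta$ over it. This field is $F$.
\end{proof}

With $q=1$, this completes the proof of Theorem \ref{main}.

\begin{corollary}\label{comparison}
Let $X$ be a smooth projective $d$-fold of general type. Then
\[
r(X)\leq2(d+1)s(X)+2\qquad\text{and}\qquad s(X)\leq(d+1)r(X)+1 .
\]
In particular, if the canonical ring is generated in degrees at most $b$, then $|mK_X|$ is birational for all $m\geq2(d+1)^2b+2d+4$.
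\end{corollary}

\begin{proof}
The first inequality is Theorem \ref{birational}. If $|mK_X|$ is birational then $R_m$ contains $d+1$ algebraically independent elements, which gives the second. For the last statement, extract a transcendence basis from a set of homogeneous generators to get $s(X)\leq(d+1)b+1$.
\end{proof}

\begin{remark}
A variety of general type is not rational, so $\delta\geq2$. For a threefold of general type we get $P_m\geq2$ for $m\geq6s+2$ and birationality for $m\geq8s+2$. For a fourfold the corresponding bounds are $8s+2$ and $10s+2$.
\end{remark}

\section{Extremal pairs}

From now on we are in the canonical case $L=K_X+\Delta$, except in the final remark.

Let $a_0,\ldots,a_{d+1}\geq2$ be integers with product $u$, such that
\begin{equation}\label{egyptian}
a_{d+1}=2,\qquad\sum_{i=0}^{d+1}\frac1{a_i}=1-\frac1u .
\end{equation}
The first $d+2$ Sylvester numbers, suitably ordered, are a solution with $u=u_d$. Let $H_0,\ldots,H_{d+1}$ be hyperplanes in general position, and consider the klt pair
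\begin{equation}\label{pair}
\Bigl(\PP^d,\ \sum_{i=0}^{d+1}\bigl(1-\tfrac1{a_i}\bigr)H_i\Bigr).
\end{equation}

\begin{proposition}\label{example}
The pair \eqref{pair} has an admissible basis with $2s=u$. Moreover:
\begin{enumerate}
\item $P_m\leq1$ for all $m<2s$;
\item $\vol(L)=(2s)^{-d}$;
\item $P_m=\binom{d+j-1}{d}$ for $m=2(d+j)s+1$ and $j\geq0$.
\end{enumerate}
In particular $P_{2ds+1}=0$ and $P_{2(d+1)s+1}=1$, and every statement of Theorem \ref{main} is optimal.
\end{proposition}

\begin{proof}
By \eqref{egyptian}, $\deg L=1/u$. Writing $\{\cdot\}$ for the fractional part, we have
\[
\deg\lfloor mL\rfloor=\frac mu-\sum_i\Bigl\{-\frac m{a_i}\Bigr\}.
\]
Set $w_i:=u/a_i$. Then $a_k\mid w_i$ for $k\neq i$. Also $\sum_kw_k=u-1$, so $w_i\equiv-1\pmod{a_i}$. Hence $\deg\lfloor w_iL\rfloor=0$, and there is $x_i\in R_{w_i}$ with divisor $H_i/a_i$. The element $x_i^{a_i}\in R_u\cong H^0(\PP^d,\mathcal O(1))$ is an equation of $H_i$. So $x_0,\ldots,x_d$ are algebraically independent, and
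\[
s=1+w_0+\cdots+w_d=u-w_{d+1}=u/2 .
\]
Now (1) and (2) follow from $\deg L=1/u$. For $m=(d+j)u+1$ the formula above gives $\deg\lfloor mL\rfloor=j-1$, which proves (3).
\end{proof}

\begin{theorem}\label{equality}
Let $(X,\Delta)$ be an lc pair with standard coefficients such that $L=K_X+\Delta$ is ample. Suppose that $\vol(L)=(2s)^{-d}$ for some admissible basis. Then $(X,\Delta)$ is isomorphic to a pair \eqref{pair} satisfying \eqref{egyptian}, with $u=2s$.
\end{theorem}

\begin{proof}
We first identify $X$. The divisor $T:=2s\,\pi^*L$ is nef and $T^d=1$. By \eqref{moving},
\[
1-\delta=T^d-M^d=\sum_{i=0}^{d-1}T^i\cdot M^{d-1-i}\cdot Z,
\]
and every term on the right is non-negative. So $\delta=1$ and $M^{d-1}\cdot Z=0$. In other words, $g$ is birational and $Z$ is $g$-exceptional. Since $Z\sim_\Q T-M$ is effective and $g$-nef, the negativity lemma (see \cite[Lemma 3.39]{KM}) gives $Z=0$. Thus $\pi$ and $g$ contract the same curves, and $\gamma:X\to\PP^d$ is an isomorphism. The divisor of $x_0J_0$ is a hyperplane, so $2sL$ is an integral divisor of degree $1$.

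Next we identify $\Delta$. Write $\Delta=\sum_k(1-1/b_k)D_k$, with $D_k$ prime and $2\leq b_k\leq\infty$. Set $w_{d+1}:=s$, let $E_{d+1}$ be the divisor of $J$, and set $E:=E_0+\cdots+E_{d+1}$. Then $E-(2s-1)L$ is principal. So $\deg E=1-1/(2s)$, and $E+L$ is integral.

It follows that $E-\sum_kD_k/b_k$ is integral. Its coefficients are greater than $-1$, so it is effective, and its degree is less than $1$. Hence
\[
E=\sum_k\frac1{b_k}D_k,\qquad\qquad\sum_k\deg D_k=\deg\Delta+\deg E=d+2 .
\]
If $b_k<\infty$, then the coefficient of $D_k$ in each $E_i$ is a non-negative multiple of $1/b_k$, so $D_k$ occurs in exactly one $E_i$. The $d+2$ divisors $E_i$ are nonzero, since $\deg E_i=w_i/(2s)$. Therefore $\Delta$ has exactly $d+2$ components, all of them hyperplanes, and we can write
\[
\Delta=\sum_{i=0}^{d+1}\Bigl(1-\frac1{a_i}\Bigr)H_i,\qquad E_i=\frac1{a_i}H_i,\qquad a_i=\frac{2s}{w_i}.
\]
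In particular $a_{d+1}=2$ and $\sum_i1/a_i=1-1/(2s)$.

Since $E_i-w_i\Delta$ is integral, we have $a_i\mid w_i+1$ and $a_k\mid w_i$ for $k\neq i$. So the $a_i$ are pairwise coprime, and their product $u$ divides $2s$. On the other hand, $1/(2s)=1-\sum_i1/a_i$ is a positive integer multiple of $1/u$. Hence $u=2s$.

Finally, the coefficients of any $d+1$ of the $H_i$ add up to more than $d$. Since the pair is lc, no $d+1$ of them have a common point. So they are in general position.
\end{proof}

\begin{corollary}\label{kollar}
Let $(X,\Delta)$ be an lc pair of dimension $d$ with standard coefficients. Suppose that it has $d+1$ algebraically independent pluricanonical forms whose degrees add up to less than $u_d/2$. Then $\vol(K_X+\Delta)\geq u_d^{-d}$, as Koll\'ar's conjecture predicts. Moreover $P_m\neq0$ for $m\geq du_d+2$, and the $m$-canonical map is birational for $m\geq(d+1)u_d+2$. Koll\'ar's pair satisfies the hypothesis and attains all three bounds.
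\end{corollary}

\begin{proof}
Since $u_d$ is even, the hypothesis says that $2s\leq u_d$. Apply Theorem \ref{main} and Proposition \ref{example}.
\end{proof}

\begin{remark}
Theorem \ref{finite} and Corollary \ref{volume} are optimal for $q=-1$ as well. Replace $1-1/u$ by $1+1/u$ in \eqref{egyptian}. Solutions include $\{2,3,5\}$, $\{2,3,7,41\}$ and their Sylvester continuations. For $L=-(K_X+\Delta)$, the computation of Proposition \ref{example} again gives elements of degree $u/a_i$ with divisor $H_i/a_i$. The basis $x_0,\ldots,x_d$ is admissible, because $\Delta+H_i/u$ has normal crossing support and coefficients at most $1$. Again $2s=u$ and $\deg L=1/u$.
\end{remark}

\end{document}
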